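\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title[Uniqueness by commutation]{A commutation proof of uniqueness for the
initial-to-final-state inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The initial-to-final-state inverse problem asks whether the Hamiltonian
$-\Delta+V$ is determined by its propagator at a single time. Ca\~nizares,
Caro, Parissis and Zacharopoulos gave a positive answer, in dimension
$n\geq2$, for time-independent potentials that are bounded, integrable and
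super-linearly decaying. We give a short and elementary proof of their
theorem. If two Hamiltonians share a propagator, then it commutes with both,
and hence with the difference of the potentials. Since a highly concentrated
state spreads out at once, this forces the difference to be zero. The tools are
Duhamel's formula and the $L^1$--$L^\infty$ bound for the free evolution. No
resolvent estimate, stationary state or orthogonality relation is needed. The
proof applies, in every dimension $n\geq1$, to all bounded complex potentials
that vanish at infinity, however slowly.
\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$. A quantum particle that starts in the state $f$, and moves in a
time-independent electric potential $V:\R^n\to\C$, has a wave function $u$
satisfying
\begin{equation}\label{pb:IVP}
\left\{
\begin{aligned}
& i\partial_t u=-\Delta u+Vu && \text{in } (0,T)\times\R^n,\\
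& u(0,\cdot)=f && \text{in } \R^n.
\end{aligned}
\right.
\end{equation}
When $V\in L^\infty(\R^n)$ and $f\in L^2(\R^n)$, this problem has exactly one
solution in $C([0,T];L^2(\R^n))$, called the \emph{physical} solution. The
\emph{initial-to-final-state map} is the bounded operator
\[
\U_T: f\in L^2(\R^n)\mapsto u(T,\cdot)\in L^2(\R^n).
\]

The question of whether $\U_T$ determines $V$ is due to Caro and Ruiz
\cite{CR1}. They answered it for $n\geq2$ and potentials with
super-exponential decay, which in their work may also depend on time; see
\cite{CR2} for unbounded potentials. For time-independent potentials,
Ca\~nizares, Caro, Parissis and Zacharopoulos \cite[Theorem~1]{CCPZ1} proved
uniqueness, again for $n\geq2$, in the class
\begin{equation}\label{cond:old}
V\in L^1(\R^n)\cap L^\infty(\R^n),\qquad
\sum_{j\geq0}2^j\|V\|_{L^\infty(D_j)}<\infty,
\end{equation}
where $D_0=\{|x|\leq1\}$ and $D_j=\{2^{j-1}<|x|\leq2^j\}$ for $j\geq1$.

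Their proof has three stages. Stationary states are built from Herglotz waves
by means of the Agmon--H\"ormander resolvent estimate. An orthogonality
relation for physical solutions is then extended to these states, which are not
square integrable. Finally, a high-energy limit yields the Fourier transform of
the difference of the potentials. In \cite{CCPZ2} the same authors carry out
these stages with plane waves and the Kenig--Ruiz--Sogge estimate, refined at
the endpoint. They obtain uniqueness in $L^1(\R^n)\cap L^q(\R^n)$, where $q>1$
if $n=2$ and $q\geq n/2$ if $n\geq3$. Stationary states also underlie the
H\"older stability estimates of Ca\~nizares and Zacharopoulos \cite{CZ}.

The aim of this note is to prove the theorem of \cite{CCPZ1} without any of the
three stages. To state the result, we say as in \cite{LL} that a measurable
function $V$ \emph{vanishes at infinity} if
\begin{equation}\label{cond:new}
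\big|\{x\in\R^n:|V(x)|>\varepsilon\}\big|<\infty
\qquad\text{for every }\varepsilon>0,
\end{equation}
where $|E|$ is the Lebesgue measure of a set $E$.

\begin{main-theorem}\label{th:main}\sl
Let $n\geq1$ and $T>0$. Let $V_1,V_2\in L^\infty(\R^n)$ be complex-valued
potentials that vanish at infinity, with initial-to-final-state maps $\U_T^1$
and $\U_T^2$. If $\U_T^1=\U_T^2$, then $V_1=V_2$ almost everywhere.
\end{main-theorem}

By Chebyshev's inequality, every integrable function satisfies
\eqref{cond:new}. Thus Theorem~\ref{th:main} covers the class
\eqref{cond:old}, and contains \cite[Theorem~1]{CCPZ1} in full. It also covers
dimension one, and bounded potentials that tend to zero arbitrarily slowly.
Hypothesis \eqref{cond:new} cannot simply be dropped, since $V$ and $V+2\pi/T$
have the same initial-to-final-state map. We do not treat the unbounded
potentials of \cite{CCPZ2}, nor the question of stability.

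The idea of the proof is the following. A propagator commutes with the
Hamiltonian that generates it. Hence $U=\U_T^1=\U_T^2$ commutes with
$-\Delta+V_1$ and with $-\Delta+V_2$, and therefore with multiplication by
$F=V_1-V_2$. In other words,
\begin{equation}\label{id:intro}
Ff=U^{-1}(F\,Uf)\qquad\text{for all }f\in L^2(\R^n).
\end{equation}
If $F\neq0$, take a normalized state $f$ supported in a tiny set on which
$|F|\geq\delta>0$. The left-hand side of \eqref{id:intro} has norm at least
$\delta$. The right-hand side is small, because by time $T$ the state has
spread out, and almost none of it remains where $F$ is appreciable.

Both ingredients have precedents. Conservation of energy between initial and
final states was used by Li, Zou and Hsieh \cite{LZH} to identify the
coefficients of many-body Hamiltonians. Using Duhamel's formula to show that a
state evolves almost freely when it leaves the potential quickly is a standard
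device of scattering theory. It is the basis of the method of Enss and Weder
\cite{EW} in inverse scattering. That method recovers the X-ray transform of
the potential from the first correction to the free evolution. Here, because of
\eqref{id:intro}, it is enough to know that the correction tends to zero, and
there is no transform to invert. To our knowledge, \eqref{id:intro} has not
been used before for the problem of Caro and Ruiz.

Section~\ref{sec:states} describes the evolution of concentrated states.
Section~\ref{sec:commutation} establishes the commutation relation, and
Section~\ref{sec:proof} combines the two to prove Theorem~\ref{th:main}.

\section{Concentrated states}\label{sec:states}

We first recall the textbook facts about the direct problem that we use. We
then show that concentrated states spread out, first under the free evolution
and then in the presence of a potential. Throughout, $\|\cdot\|_p$ is the norm
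of $L^p(\R^n)$.

\subsection{The direct problem}
The free propagators $e^{it\Delta}$ form a strongly continuous unitary group on
$L^2(\R^n)$. For $t>0$, they act on $f\in L^1(\R^n)\cap L^2(\R^n)$ by
convolution with $(4\pi it)^{-n/2}e^{i|x|^2/(4t)}$, so that
\begin{equation}\label{in:dispersive}
\|e^{it\Delta}f\|_\infty\leq(4\pi t)^{-n/2}\|f\|_1 .
\end{equation}

Let $V\in L^\infty(\R^n)$ and $f\in L^2(\R^n)$. For $u$ continuous in time with
values in $L^2(\R^n)$, the equation in \eqref{pb:IVP} says that
$\partial_t(e^{-it\Delta}u)=-ie^{-it\Delta}(Vu)$. Writing $\U_tf=u(t,\cdot)$,
we see that \eqref{pb:IVP} is equivalent to Duhamel's formula
\begin{equation}\label{id:Duhamel}
\U_tf=e^{it\Delta}f-i\int_0^te^{i(t-s)\Delta}(V\,\U_sf)\,\dd s.
\end{equation}
Iteration solves \eqref{id:Duhamel} for all $t\in\R$, since the $m$-th term of
the resulting series has norm at most $(|t|\|V\|_\infty)^m\|f\|_2/m!$. In
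particular, each $\U_t$ is bounded on $L^2(\R^n)$ and $t\mapsto\U_tf$ is
continuous. The solution is unique by Gr\"onwall's inequality. As $V$ does not
depend on time, time translates of solutions are solutions, and uniqueness
gives
\begin{equation}\label{id:group}
\U_t\,\U_s=\U_{t+s}\qquad\text{for all }s,t\in\R.
\end{equation}
Thus $\U_T$ has the bounded inverse $\U_{-T}$, also when $V$ is complex.

\subsection{Spreading of concentrated states}
We call a sequence $(f_k)_{k\in\N}$ in $L^1(\R^n)\cap L^2(\R^n)$
\emph{concentrating} if
\[
\|f_k\|_2=1\quad\text{for all }k,\qquad \lim_{k\to\infty}\|f_k\|_1=0.
\]

\begin{lemma}\label{lem:free}\sl
Let $W\in L^\infty(\R^n)$ vanish at infinity, and let $(f_k)$ be concentrating.
Then $\|We^{it\Delta}f_k\|_2\to0$ as $k\to\infty$, for every $t>0$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, the set $A=\{|W|>\varepsilon\}$ has finite measure. We
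use $\|e^{it\Delta}f_k\|_2=1$ outside $A$, and \eqref{in:dispersive} on $A$, to
obtain
\[
\|We^{it\Delta}f_k\|_2
\leq\varepsilon+\|W\|_\infty|A|^{1/2}(4\pi t)^{-n/2}\|f_k\|_1 .
\]
Let $k\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:spreading}\sl
Let $V,W\in L^\infty(\R^n)$ vanish at infinity, and let $\U_T$ be the
initial-to-final-state map of $V$. If $(f_k)$ is concentrating, then
\[
\lim_{k\to\infty}\|W\,\U_Tf_k\|_2=0.
\]
\end{proposition}

\begin{proof}
Write $\U_tf_k=e^{it\Delta}f_k+v_k(t)$. For $0\leq t\leq T$, formula
\eqref{id:Duhamel} gives
\[
\|v_k(t)\|_2\leq a_k+\|V\|_\infty\int_0^t\|v_k(s)\|_2\,\dd s,
\qquad\text{where }a_k=\int_0^T\|Ve^{is\Delta}f_k\|_2\,\dd s.
\]
By Gr\"onwall's inequality, $\|v_k(T)\|_2\leq e^{T\|V\|_\infty}a_k$. Hence
\[
\|W\,\U_Tf_k\|_2\leq\|We^{iT\Delta}f_k\|_2+\|W\|_\infty e^{T\|V\|_\infty}a_k .
\]
The first term on the right tends to zero by Lemma~\ref{lem:free}. The
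integrand defining $a_k$ is at most $\|V\|_\infty$, and by the same lemma it
tends to zero for every $s>0$. So $a_k\to0$ by dominated convergence.
\end{proof}

\section{A commutation relation}\label{sec:commutation}

We now justify \eqref{id:intro}. Working with difference quotients avoids any
discussion of the domains of the Hamiltonians. No decay is needed in this
section.

\begin{proposition}\label{prop:commutation}\sl
Let $V_1,V_2\in L^\infty(\R^n)$ and $F=V_1-V_2$. If $\U_T^1=\U_T^2=U$, then
\[
U(Ff)=F\,Uf\qquad\text{for all }f\in L^2(\R^n).
\]
\end{proposition}

\begin{proof}
By \eqref{id:group}, $U$ commutes with both $\U_t^1$ and $\U_t^2$. It therefore
commutes with
\[
Q_t=\frac it\,(\U_t^1-\U_t^2),\qquad t>0.
\]
Subtracting the formulas \eqref{id:Duhamel} for $V_1$ and $V_2$, we find, for
every $g\in L^2(\R^n)$,
\[
Q_tg=e^{it\Delta}\,\frac1t\int_0^t
e^{-is\Delta}\big(V_1\,\U_s^1g-V_2\,\U_s^2g\big)\,\dd s.
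\]
The integrand is continuous in $s$ with values in $L^2(\R^n)$, and it equals
$Fg$ at $s=0$. Hence $Q_tg\to Fg$ in $L^2(\R^n)$ as $t\to0$. Since $U$ is
bounded, we may let $t\to0$ in $UQ_tf=Q_tUf$, which gives the claim.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{th:main}}{Theorem 1}}
\label{sec:proof}

The bounded function $F=V_1-V_2$ vanishes at infinity, because
\[
\{|F|>\varepsilon\}\subset\{|V_1|>\varepsilon/2\}\cup\{|V_2|>\varepsilon/2\}.
\]
Suppose that $F$ is not zero almost everywhere. Then $E=\{|F|\geq\delta\}$ has
positive measure for some $\delta>0$. For each $k\geq1$, tile $\R^n$ by cubes
of side $1/k$. One of them meets $E$ in a set $E_k$ with
$0<|E_k|\leq k^{-n}$. The states
\[
f_k=|E_k|^{-1/2}\,\ind_{E_k}
\]
form a concentrating sequence, since $\|f_k\|_2=1$ and
$\|f_k\|_1=|E_k|^{1/2}$. As $|F|\geq\delta$ on $E_k$,
Proposition~\ref{prop:commutation} gives
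\[
\delta\leq\|Ff_k\|_2=\big\|\U^1_{-T}(F\,\U^1_Tf_k)\big\|_2
\leq\|\U^1_{-T}\|_{L^2\to L^2}\,\|F\,\U^1_Tf_k\|_2 .
\]
The right-hand side tends to zero as $k\to\infty$, by
Proposition~\ref{prop:spreading} with $V=V_1$ and $W=F$. This contradiction
shows that $V_1=V_2$ almost everywhere. \qed

\begin{thebibliography}{9}

\bibitem{CCPZ1}
M.~Ca\~nizares, P.~Caro, I.~Parissis and T.~Zacharopoulos,
\emph{The initial-to-final-state inverse problem with time-independent
potentials}, Inverse Problems \textbf{41} (2025), no.~11, 115001;
arXiv:2503.06205.

\bibitem{CCPZ2}
M.~Ca\~nizares, P.~Caro, I.~Parissis and T.~Zacharopoulos,
\emph{The initial-to-final-state inverse problem with critically-singular
potentials}, arXiv:2602.12122 (2026).

\bibitem{CZ}
M.~Ca\~nizares and T.~Zacharopoulos,
\emph{Stability estimates for the initial-to-final-state inverse problem},
arXiv:2609.00257 (2026).

\bibitem{CR1}
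P.~Caro and A.~Ruiz,
\emph{An inverse problem for data-driven prediction in quantum mechanics},
J. Math. Phys. \textbf{65} (2024); arXiv:2302.10553.

\bibitem{CR2}
P.~Caro and A.~Ruiz,
\emph{The initial-to-final-state inverse problem with unbounded potentials and
Strichartz estimates}, arXiv:2512.04796 (2025).

\bibitem{EW}
V.~Enss and R.~Weder,
\emph{The geometrical approach to multidimensional inverse scattering},
J. Math. Phys. \textbf{36} (1995), 3902--3921.

\bibitem{LZH}
Z.~Li, L.~Zou and T.~H.~Hsieh,
\emph{Hamiltonian tomography via quantum quench},
Phys. Rev. Lett. \textbf{124} (2020), 160502.

\bibitem{LL}
E.~H.~Lieb and M.~Loss,
\emph{Analysis}, 2nd ed., Graduate Studies in Mathematics, vol.~14,
American Mathematical Society, Providence, RI, 2001.

\end{thebibliography}

\end{document}
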